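\documentclass[leqno,11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}[section]

\numberwithin{equation}{section}

\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand\R{\mathbb R}
\newcommand\Rnp{\mathbb R^n_+}
\def\eps{\varepsilon}

\title[An elementary proof of a half-space Liouville theorem]
{An elementary proof of the Liouville-type theorem in a half-space for the superquadratic diffusive Hamilton-Jacobi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Filippucci, Pucci and Souplet proved that, for $p>2$, every classical solution of
$-\Delta u=|\nabla u|^p$ in a half-space which vanishes on the boundary is one-dimensional.
Their proof uses the Bernstein-type gradient estimate of P.-L.~Lions, interior elliptic estimates,
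compactness of translated solutions and the strong maximum principle.
We give a short, self-contained proof which needs none of these tools and rests on the first and second
derivative tests of calculus. An explicit barrier shows that $|u(x)-u(y)|\le K|x-y|^\alpha$, with $\alpha=(p-2)/(p-1)$.
A doubling of variables then shows that $|x-y|$ can be replaced by $|x_n-y_n|$ in this inequality.
The second step works for any continuous nonlinearity $f(\nabla u)$.

\smallskip
{\bf Keywords.} Diffusive Hamilton-Jacobi equation, Liouville-type theorem, one-dimensional symmetry,
H\"older estimate, doubling of variables.
\end{abstract}

\maketitle

\section{Introduction and main results}

This note is concerned with the Dirichlet problem
\be\label{pb}
\begin{cases}
-\Delta u=|\nabla u|^p, & x\in\Rnp,\\
u=0, & x\in\partial\Rnp,
\end{cases}
\ee
where $p>2$ and $\Rnp=\{x=(\tilde x,x_n)\in\R^{n-1}\times\R;\ x_n>0\}$. We write
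$$H=\overline{\Rnp},\qquad \beta=\frac1{p-1}\in(0,1).$$
Our purpose is to give an elementary proof of the following result of Filippucci, Pucci and Souplet
\cite[Theorem~1.1]{FPS}, on which they based their analysis of gradient blow-up for the equation
$u_t-\Delta u=|\nabla u|^p$.

\begin{thm}\label{thmLiouville}
If $p>2$, then every solution $u\in C^2(\Rnp)\cap C(H)$ of \eqref{pb} is a function of $x_n$ alone.
\end{thm}

As in \cite{FPS}, nothing is assumed about the sign of $u$, its growth at infinity, or its gradient near the boundary.

We shall see that solutions of \eqref{pb} are globally H\"older continuous (Proposition~\ref{propHolder}).
The next result says that this property alone forces the symmetry, whatever the gradient nonlinearity.

\begin{thm}\label{thmSym}
Let $f:\R^n\to\R$ be continuous and let $u\in C^2(\Rnp)\cap C(H)$ satisfy
\be\label{pbf}
\begin{cases}
-\Delta u=f(\nabla u), & x\in\Rnp,\\
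u=0, & x\in\partial\Rnp.
\end{cases}
\ee
Assume that, for some $K>0$ and $\alpha\in(0,1)$,
\be\label{Holder}
|u(x)-u(y)|\le K|x-y|^\alpha,\quad x,y\in H.
\ee
Then
\be\label{HolderNormal}
|u(x)-u(y)|\le K|x_n-y_n|^\alpha,\quad x,y\in H.
\ee
In particular, $u$ is a function of $x_n$ alone.
\end{thm}

\begin{rem}\label{remEarlier}{\rm
(a) The proof of Theorem~\ref{thmLiouville} in \cite{FPS} starts from the estimate
$|\nabla u|\le Cx_n^{-\beta}$, which Lions \cite{Lions85} obtained by the Bernstein method.
Together with interior elliptic estimates, it makes the horizontal translates of $u$ relatively compact in
$C^2_{\rm loc}(\Rnp)$. The supremum of a horizontal difference of $u$ is then attained for a limiting solution,
and the strong maximum principle is applied to the linearized equation.
In the proof below the equation is neither differentiated nor linearized, no a priori bound on $\nabla u$ is needed,
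and no limiting solution is constructed. No outside result is invoked.
\smallskip

(b) The later proofs of this type of result that we know of keep the same scheme: a gradient estimate, compactness of
translates and a strong maximum principle. This is the case for the extension to Pucci operators by
Fuentes and Quaas \cite[Theorem~1.2]{FQ}, and for the sliding argument of Birindelli, Demengel and Leoni \cite{BDL},
which concerns infinite boundary values.
For $1<p\le2$, the conclusion of Theorem~\ref{thmLiouville} is due to Porretta and V\'eron \cite{PV} when $u$ is bounded
above, and to Porretta and Souplet \cite{PS} in general. Entire and ancient solutions of the parabolic equation are
studied by Chabi and Souplet \cite{CS}. We do not revisit these results, nor the applications given in \cite{FPS}.}
\end{rem}

\begin{rem}\label{remCredit}{\rm
(a) The H\"older estimate is not new in substance. Estimates with exponent $(p-2)/(p-1)$, requiring only a differential
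inequality, are due to Capuzzo Dolcetta, Leoni and Porretta \cite{CLP}; see also Barles \cite{Ba} and, for solutions,
Lasry and Lions \cite{LL}. The idea of using a radial barrier with infinite slope on the boundary of a ball comes from
these works. We give a complete proof, which becomes very short in a half-space with zero boundary values.
\smallskip

(b) Doubling the variables with a radially concave test function is the method of Ishii and Lions \cite[Section~VII]{IL}.
It is the analytic counterpart of the coupling of diffusions by reflection; see Porretta and Priola \cite{PP}.
It has been used to prove Liouville theorems with gradient terms in the whole space by
Biswas, Quaas and Topp \cite{BQT} and by Bhakta, Biswas and Filippucci \cite{BBF}.
In the whole space one lets the entire test function tend to zero, which is impossible here
since \eqref{pb} has nonconstant solutions.
Our contribution is the anisotropic test function \eqref{defPhi}. It stays large enough in the normal direction
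to keep both points off the boundary, and tends to zero in the tangential directions.}
\end{rem}

Theorem~\ref{thmSym} is proved in Section~2. Section~3 contains the H\"older estimate and the deduction of
Theorem~\ref{thmLiouville}.

\section{Proof of Theorem~\ref{thmSym}}

The idea is that, at an interior maximum of $u(x)-u(y)-\Phi(x-y)$, the gradients of $u$ at $x$ and $y$ coincide.
By the equation, so do the Laplacians, and this is impossible if $\Phi$ has a negative second derivative in some direction.
A small penalty will ensure that a maximum exists.

\begin{proof}
Fix $\eps>0$ and set
\be\label{defPhi}
\Phi(h)=A(h)+\eps|h|,\qquad A(h)=K\bigl(h_n^2+\eps|h|^2\bigr)^{\alpha/2},\qquad h\in\R^n.
\ee
The function $A$ is homogeneous of degree $\alpha$, and it is smooth and positive in $\R^n\setminus\{0\}$.
We shall show that
\be\label{goal}
u(x)-u(y)\le\Phi(x-y),\quad x,y\in H.
\ee
Letting $\eps\to0$ and exchanging $x$ and $y$ then gives \eqref{HolderNormal}.

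Suppose that \eqref{goal} fails at some pair of points. Then there exists $m>0$ such that,
for all small $\delta>0$, the function
$$F(x,y)=u(x)-u(y)-\Phi(x-y)-\delta|x|^2,\quad (x,y)\in H\times H,$$
is at least $m$ at that pair.
\smallskip

{\bf Step 1.} {\it Location of the maximum.}
By \eqref{Holder}, whenever $F(x,y)\ge m$, the vector $h=x-y$ satisfies
$$m+\delta|x|^2\le K|h|^\alpha-\eps|h|.$$
Since $0<\alpha<1$, this implies
\be\label{bounds}
M^{-1}\le|h|\le M,\qquad \delta|x|^2\le M,
\ee
with $M\ge1$ independent of $\delta$. The nonempty closed set $\{F\ge m\}$ is therefore compact, and $F$ attains
its maximum over $H\times H$ in this set. From now on $(x,y)$ denotes a maximum point, and $h=x-y$.

If we had $y_n=0$, then the boundary condition and \eqref{Holder} would give
$$u(x)-u(y)=u(x)-u(\tilde x,0)\le Kx_n^\alpha=K|h_n|^\alpha\le\Phi(h),$$
contrary to $F(x,y)>0$. The case $x_n=0$ is excluded in the same way, using the point $(\tilde y,0)$.
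Thus $x,y\in\Rnp$ and $x\ne y$, so that $F$ is of class $C^2$ near $(x,y)$.
\smallskip

{\bf Step 2.} {\it Derivative tests and conclusion.}
The first derivative test gives
\be\label{first}
\nabla u(x)=\nabla\Phi(h)+2\delta x,\qquad \nabla u(y)=\nabla\Phi(h).
\ee
Choose an orthonormal basis $\xi_1,\dots,\xi_n$ of $\R^n$ with $\xi_1=h/|h|$. The functions
$$t\mapsto F(x+t\xi_1,y-t\xi_1)\qquad\hbox{and}\qquad t\mapsto F(x+t\xi_i,y+t\xi_i),\quad 2\le i\le n,$$
have a maximum at $t=0$. In the first one, the term $\Phi$ is equal, for small $|t|$, to
$$\Phi(h+2t\xi_1)=\Bigl(1+\frac{2t}{|h|}\Bigr)^\alpha A(h)+\eps(|h|+2t),$$
and in the others it is constant. Hence the second derivative test gives
$$
\begin{aligned}
u_{\xi_1\xi_1}(x)-u_{\xi_1\xi_1}(y)&\le 2\delta-4\alpha(1-\alpha)|h|^{-2}A(h),\\
u_{\xi_i\xi_i}(x)-u_{\xi_i\xi_i}(y)&\le 2\delta,\qquad 2\le i\le n.
\end{aligned}
$$
Adding these inequalities and using \eqref{pbf} and \eqref{first}, we obtain
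\be\label{final}
4\alpha(1-\alpha)|h|^{-2}A(h)\le 2n\delta+f\bigl(\nabla\Phi(h)+2\delta x\bigr)-f\bigl(\nabla\Phi(h)\bigr).
\ee
Now let $\delta\to0$. By \eqref{bounds}, $h$ stays in a fixed compact subset of $\R^n\setminus\{0\}$.
So the left-hand side of \eqref{final} stays above a positive constant and $\nabla\Phi(h)$ stays bounded.
Since $|\delta x|\le(M\delta)^{1/2}$ and $f$ is uniformly continuous on bounded sets, the right-hand side tends to $0$.
This contradiction proves \eqref{goal}.
\end{proof}

\section{Proof of Theorem~\ref{thmLiouville}}

It remains to verify \eqref{Holder}, and for this a differential inequality is enough.

\begin{prop}\label{propHolder}
Let $p>2$ and let $u\in C^2(\Rnp)\cap C(H)$ satisfy $-\Delta u\ge|\nabla u|^p$ in $\Rnp$ and $u=0$ on $\partial\Rnp$.
Then \eqref{Holder} holds with $\alpha=1-\beta$ and $K=K(n,p)$.
\end{prop}

\begin{proof}
{\bf Step 1.} {\it Comparison with a radial barrier.}
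Fix $y\in H$ and $R>0$, and set
$$g(r)=\int_0^r\bigl(nq(s)\bigr)^\beta\,ds,\qquad q(s)=\frac1s+\frac1{R-s}.$$
Since $\beta<1$, the function $g$ is finite, continuous and increasing on $[0,R]$, and the substitution $s=Rt$ shows that
$g(R)=CR^\alpha$ with $C=C(n,p)$. In $(0,R)$ we have $q'\le q^2$, hence $g''=\beta g'q'/q\le\beta qg'$.
Since also $1/r\le q$ and $(g')^{p-1}=nq$, it follows that
\be\label{barrier}
g''+\frac{n-1}{r}\,g'\le(\beta+n-1)qg'<nqg'=(g')^p,\quad 0<r<R.
\ee
Let $z$ be a minimum point of
$$w(x)=u(x)+g(|x-y|)$$
on the compact convex set $D=H\cap\overline B_R(y)$. Since $u(z)\le w(z)\le w(x)$, we have
\be\label{lower}
u(z)\le u(x)+CR^\alpha,\quad x\in D.
\ee
We claim that
\be\label{alternative}
z=y\quad\hbox{or}\quad z_n=0.
\ee
Otherwise $r:=|z-y|\in(0,R]$ and $u$ is of class $C^2$ near $z$.
We cannot have $r=R$: as $g'(s)\to\infty$ when $s\to R$, moving slightly from $z$ towards $y$ would decrease $w$.
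So $z$ is interior to $D$, whence $\nabla w(z)=0$ and $\Delta w(z)\ge0$. But then
$$g'(r)^p=|\nabla u(z)|^p\le-\Delta u(z)\le g''(r)+\frac{n-1}{r}\,g'(r),$$
which contradicts \eqref{barrier}. This proves \eqref{alternative}.
\smallskip

{\bf Step 2.} {\it Two choices of the radius.}
First take $R<y_n$. Then $D$ does not meet $\partial\Rnp$, so that $z=y$.
Applying \eqref{lower} with $x=(\tilde y,y_n-R)$ and letting $R\to y_n$, we get
\be\label{upper}
u(y)\le Cy_n^\alpha,
\ee
which also holds trivially if $y_n=0$.

Next let $x\in H\setminus\{y\}$ and take $R=|x-y|$. If $z=y$, then $u(y)-u(x)\le CR^\alpha$ by \eqref{lower}.
If $z_n=0$, then $u(z)=0$ and $y_n\le R$, so that $-u(x)\le CR^\alpha$ by \eqref{lower} and $u(y)\le CR^\alpha$ by \eqref{upper}.
In both cases
$$u(y)-u(x)\le2C|x-y|^\alpha.$$
Since $x$ and $y$ are arbitrary, \eqref{Holder} holds with $K=2C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmLiouville}]
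By Proposition~\ref{propHolder}, $u$ satisfies \eqref{Holder} with $\alpha=1-\beta\in(0,1)$.
Theorem~\ref{thmSym}, applied with $f(\xi)=|\xi|^p$, gives $u(x)=u(y)$ whenever $x_n=y_n$.
\end{proof}

\begin{rem}\label{remGeneral}{\rm
The same proof shows that every solution $u\in C^2(\Rnp)\cap C(H)$ of \eqref{pbf} is one-dimensional,
provided $f$ is continuous and $f(\xi)\ge c|\xi|^p$ in $\R^n$ for some $c>0$ and $p>2$.
Indeed, Proposition~\ref{propHolder} then applies to $c^\beta u$, and Theorem~\ref{thmSym} applies to $u$.
The function $f$ need not be radial, convex or locally Lipschitz, and no upper bound on its growth is required.}
\end{rem}

\end{document}
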